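\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{Strong solutions and exponential flocking for large data\\ in a shear thickening fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study the kinetic Cucker--Smale equation coupled by drag to an incompressible power-law fluid on $\T^3$. For $p\ge\frac{11}{5}$ we construct global strong solutions for particle distributions that need be neither bounded nor compactly supported in velocity. We then prove exponential flocking without assuming any bound on the particle density along the evolution. For a constant positive communication weight and a positive initial distribution, this holds for data of any size, every $p\ge2$ and every weak solution. The result extends to nearly constant weights and to compactly supported data with a long enough tail. For arbitrary positive weights we obtain it for large positive data when $3<p<4$, and for small energy when $p\ge2$.
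\end{abstract}

\section{Introduction}

The model of Cucker and Smale \cite{CS} describes agents that adjust their velocities to those of the other agents. When the agents move in a viscous fluid, friction provides a second alignment mechanism, and one expects both phases to approach a common velocity. We consider the system
\begin{equation}\label{sys}
\left\{
\begin{aligned}
\partial_tf+v\cdot\nabla_xf+\dv_v\big[(F_{CS}(f)+u-v)f\big]&=0,\\
\partial_tu+(u\cdot\nabla)u+\nabla\pi-\dv\tau(Du)&=\int_{\R^3}(v-u)f\,dv,\\
\dv u&=0
\end{aligned}
\right.
\end{equation}
on $\T^3\times\R^3$. Here $f$ is the particle distribution, $u$ is the fluid velocity, $Du$ is its symmetric gradient, the stress $\tau$ grows like $|Du|^{p-1}$, and
\[
F_{CS}(f)(t,x,v)=\int\psi(x-y)(w-v)f(t,y,w)\,dy\,dw .
\]

Mucha, Peszek and Pokorn\'y \cite{MPP} constructed global strong solutions for $p\ge\frac{11}{5}$, the range known for the fluid alone \cite{MNRR}. They assumed that $f_0$ is bounded and compactly supported in $v$, and remarked that a fifth moment could replace the compact support. They also proved that a modulated energy $\E$ decays on $[0,T]$ at a rate governed by $\sup_{t\le T}\|\rho(t)\|_\infty$, where $\rho=\int f\,dv$. This rate may degenerate as $T\to\infty$. For $p>3$ they showed that $\E\to0$. Weak solutions were studied in \cite{BCHK12,HKKP}. For $\psi=0$, Choi, Jung and Wr\'oblewska-Kami\'nska \cite{CJW} obtained weak solutions for $p>\frac85$, and local strong solutions were constructed in \cite{KKK}.

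The main obstacle in the large-time problem is that friction contracts phase volume, so the available bounds on $\rho$ grow exponentially. The Lyapunov method of \cite{BCHK12,BCHK14} is therefore applied under a hypothesis such as $\rho\in L^\infty(0,\infty;L^{3/2})$; see \cite{CKKK,CJW}. For a Newtonian fluid and $\psi=0$, Han-Kwan, Moussa and Moyano \cite{HMM} removed this hypothesis for small data. In two dimensions, Danchin and Shou \cite{DS} proved algebraic decay for large data and exponential decay for small $f_0$. For $p>3$ the algebraic rate of \cite{CJW} needs no hypothesis on $\rho$. We know of no earlier three-dimensional result giving exponential decay for large data without such a hypothesis.

We improve both theorems of \cite{MPP}. Theorem \ref{exist} removes the boundedness and the compact support of $f_0$. For bounded $f_0$ it needs only a moment of order greater than $\frac{29}{8}$. Theorems \ref{large} and \ref{general} give exponential flocking on $[0,\infty)$ under assumptions on the data alone.

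We do not try to bound $\rho$. If $\psi>0$, it is enough that \emph{some} group of particles, of positive mass, stays spread out. This group is slowed by the fluid, and it pulls the others along by alignment. Since $\dv u=0$, the compression along a trajectory is quadratic in $\nabla u$. As long as a group is not compressed, this quadratic quantity is controlled on average by the viscous dissipation. A stopping time argument closes the loop, using no regularity beyond the energy inequality. The argument borrows the use of maximal functions along trajectories from Crippa and De Lellis \cite{CDL}, and the quantity ``divergence plus $\psi*\rho$'' from the theory of Euler alignment systems \cite{CCTT}.

Section 2 states the results. Section 3 proves existence, and Section 4 treats the large-time behavior. Auxiliary tools are collected in the Appendix.

\section{Preliminaries}

Let $\T^3=\R^3/\mathbb Z^3$. We write $\|\cdot\|_q$ for the $L^q$ norm on $\T^3$ or $\T^3\times\R^3$, and $B_r$ for a ball of radius $r$. Matrices carry the Euclidean norm. As in \cite{MPP}, $\tau$ is a $C^1$ map of symmetric matrices satisfying
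\begin{gather}
\tau(\xi):\xi\ge c_1(|\xi|^2+|\xi|^p),\qquad|\tau(\xi)|\le c_2(1+|\xi|)^{p-1},\label{tau1}\\
\tau'(\eta)\xi:\xi\ge c_3(1+|\eta|)^{p-2}|\xi|^2 .\label{tau2}
\end{gather}
The weight $\psi\ge0$ is even and Lipschitz on $\T^3$, and $L:=\|\nabla\psi\|_\infty$. Put
\[
\rho=\int f\,dv,\quad j=\int vf\,dv,\quad a=\psi*j,\quad b=\psi*\rho,\quad\kappa=1+b,\quad M_\alpha f=\int|v|^\alpha f\,dx\,dv .
\]
The force on the particles is then $F=u+a-\kappa v$, and the force on the fluid is $G=j-\rho u$. We always assume
\begin{equation}\label{data}
u_0\in L^2,\quad\dv u_0=0,\qquad0\le f_0\in L^2,\quad M_0f_0=1,\quad M_2f_0<\infty .
\end{equation}

\subsection{Weak formulation}

\begin{defi}\label{sol}
Let $p\ge2$. A pair $(f,u)$ is a \emph{weak solution} if the following hold.
\begin{enumerate}
\item[(i)] For every $T$, we have $0\le f\in L^\infty(0,T;L^2)\cap C([0,T];L^1)$ and $u\in C_w([0,T];L^2)\cap L^p(0,T;W^{1,p})$.
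\item[(ii)] For $s=0$ and a.e.\ $s>0$, and for all $t\ge s$,
\begin{multline}\label{ee}
(M_2f+\|u\|_2^2)(t)+\int_s^t\Big(2\int\tau(Du):Du+2\int|u-v|^2f\\
+\iint\psi(x-y)|v-w|^2f(x,v)f(y,w)\Big)\le(M_2f+\|u\|_2^2)(s).
\end{multline}
Such times $s$ are called \emph{admissible}.
\item[(iii)] System \eqref{sys} and the initial conditions hold in the sense of distributions, with divergence-free test functions in the momentum equation.
\end{enumerate}
The solution is \emph{strong} if, in addition, for every $T$,
\[
u\in C([0,T];L^2)\cap L^\infty(0,T;W^{1,2})\cap L^2(0,T;W^{2,2})\cap L^p(0,T;W^{1,3p}).
\]
\end{defi}

Let $u_c=\int u\,dx$ and $v_c=\int vf\,dx\,dv$. The modulated energy of \cite{BCHK14,MPP} is $\E=2\E_p+2\E_f+\E_d$, where
\[
\E_p=\int|v-v_c|^2f\,dx\,dv,\qquad\E_f=\|u-u_c\|_2^2,\qquad\E_d=|u_c-v_c|^2 .
\]
Test the kinetic equation with functions of $x$ and with $v$, removing a velocity cut-off by means of \eqref{ee}. Test the fluid equation with constants. This gives
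\begin{equation}\label{cons}
\partial_t\rho+\dv j=0,\qquad v_c'=-u_c'=\int(u-v)f\,dx\,dv .
\end{equation}
In particular the mass and $v_\infty:=\frac12(u_c+v_c)$ are conserved.

\subsection{Main results}

\begin{theo}\label{exist}
Let $p\ge\frac{11}{5}$ and $u_0\in W^{1,2}$. Assume that
\begin{equation}\label{mom}
M_\alpha f_0<\infty,\quad|v|^\beta f_0\in L^2,\qquad\text{where}\quad\alpha\ge2,\quad\beta>\tfrac32,\quad\alpha+6\beta>\tfrac{29}{2}.
\end{equation}
Then \eqref{sys} has a global strong solution. If $f_0$ is bounded, or compactly supported, then so is $f$ on bounded time intervals. If $\tau$ has a potential and $u_0\in W^{1,p}$, then also $\partial_tu\in L^2(0,T;L^2)$ and $u\in L^\infty(0,T;W^{1,p})$ for every $T$.
\end{theo}

\begin{rem}
Condition \eqref{mom} holds if $f_0$ is bounded and $M_\alpha f_0<\infty$ for some $\alpha>\frac{29}{8}$: take $\beta=\alpha/2$. It also holds with $\alpha=2$ and any $\beta>\frac{25}{12}$. The last two bounds in the theorem are part of the solution class in \cite{MPP}. They force $u_0\in W^{1,p}$, and their derivation uses a potential, so we state both hypotheses explicitly.
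\end{rem}

In the next two theorems $p\ge2$ and $0<\psi_0\le\psi\le\psi_1$. They apply to \emph{every} weak solution, including the Newtonian case, and hence to the solutions of Theorem \ref{exist}.

\begin{theo}\label{large}
Let $E_*>0$ be arbitrary and let $\omega:[0,\infty)\to(0,\infty)$ be non-increasing. There are positive constants $R,\ell,\gamma,C$, depending only on $E_*,\omega,p,c_1,\psi_0,\psi_1$, with the following property. If $\E(0)\le E_*$, $L\le\ell$ and
\begin{equation}\label{tail}
f_0(x,v)\ge\omega(|v-v_\infty|)\quad\text{for a.e. }(x,v)\text{ with }|v-v_\infty|\le R,
\end{equation}
then every weak solution satisfies
\[
\E(t)\le C\,\E(0)\,e^{-\gamma t}\qquad\text{for all }t\ge0 .
\]
\end{theo}

\begin{theo}\label{general}
Let $(f,u)$ be a weak solution, with no restriction on $L$.
\begin{enumerate}
\item[(a)] Suppose that $\{f_0=0\}$ has finite Lebesgue measure. Then $\E$ decays exponentially if and only if $L^2\int_0^\infty\E_d\,dt<\infty$. This is always the case if $\psi$ is constant, and also if $3<p<4$.
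\item[(b)] There are $\varepsilon,c>0$, depending only on $p,c_1,\psi_0,\psi_1,L$, with the following property. If $N:=\int\esssup_xf_0\,dv<\infty$ and $\E(0)\le\varepsilon N^{-4/3}$, then $\E(t)\le\E(0)\exp(-cN^{-1/3}t)$ for all $t\ge0$.
\end{enumerate}
\end{theo}

\begin{rem}
Theorem \ref{large} covers large data of the class considered in \cite{MPP}. Let $f_0$ be continuous and positive. For all large $n$, the normalized truncations of $f_0$ to $\{|v|\le n\}$ satisfy $\E(0)\le E_*$ and \eqref{tail} with the same $E_*$ and $\omega$.
\end{rem}

\begin{rem}
We do not prove exponential flocking for all data and all weights. Outside the cases above, in particular for $\psi=0$ or for large data with a short velocity support, we leave the question open. We also leave uniqueness open, and we do not claim that \eqref{mom} is optimal.
\end{rem}

\section{Existence of solutions}

In this section $p\ge\frac{11}{5}$. Constants may depend on the data and on a fixed $T$, but not on the approximation parameter $n$.

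\subsection{Regularized system}

Let $H_n$ be the space of divergence-free trigonometric polynomials with frequencies $|k|_\infty\le n$, and let $P_n$ be the orthogonal projection onto it. For large $n$, let $f_0^n\le2f_0$ be the multiple of $f_0\mathbf 1_{|v|\le n}$ of mass one. We seek $u(t)\in H_n$ and $(X,V)(t,z)$, $z=(x,v)\in\T^3\times\overline{B_n}$, such that
\begin{gather*}
X'=V,\qquad V'=u(X)-V+\int\psi(X-X(z'))\,(V(z')-V)\,f_0^n(z')\,dz',\\
\int\big(\partial_tu+(u\cdot\nabla)u\big)\cdot\varphi+\tau(Du):D\varphi\,dx=\int(V-u(X))\cdot\varphi(X)f_0^n\,dz\qquad(\varphi\in H_n),
\end{gather*}
with $u(0)=P_nu_0$ and $(X,V)(0)=z$. This is an ordinary differential equation for $(u,X-x,V)\in H_n\times C(\T^3\times\overline{B_n};\R^6)$ with a locally Lipschitz right-hand side. It therefore has a local solution.

The image $f$ of $f_0^n$ under $(X,V)$ solves the kinetic equation. Taking $\varphi=u$ and differentiating $\int|V|^2f_0^n$ gives \eqref{ee} with equality. Moreover,
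\begin{equation}\label{char}
f(t,X,V)=f_0^n\exp\Big(3\int_0^t\kappa(s,X)\,ds\Big),\qquad|V(t)|\le|v|+\int_0^t(\|u\|_\infty+\|a\|_\infty)\,ds .
\end{equation}
Since $H_n$ is finite-dimensional, these bounds show that the solution is global. By \eqref{ee} and Korn's inequality,
\begin{equation}\label{basic}
\sup_{t\le T}\big(M_2f+\|u\|_2+\|f\|_2+\|a\|_\infty+\|b\|_\infty\big)+\int_0^T\|\nabla u\|_p^p\,dt\le C .
\end{equation}
It remains to bound, uniformly in $n$, the finite number
\[
K:=1+\|u\|_{L^2(0,T;L^\infty)}+\int_0^T(\|u\|_\infty+\|a\|_\infty)\,dt .
\]

\subsection{Estimate of the drag force}

\begin{prop}\label{drag}
We have $\|G\|_{L^2((0,T)\times\T^3)}\le CK^{5/2}$.
\end{prop}

\begin{proof}
Let $R\ge2K$. By \eqref{char}, a particle with $|V(t)|\ge R$ had initial speed at least $R/2$. Hence, with $C$ independent of $K$,
\begin{equation}\label{tails}
\|f(t)\mathbf 1_{|v|\ge R}\|_1\le CR^{-\alpha},\qquad\|f(t)\mathbf 1_{|v|\ge R}\|_2\le CR^{-\beta}.
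\end{equation}
Take a smooth partition $1=\chi_0(v/2K)+\sum_{i\ge1}\chi(v/R_i)$, where $R_i=2^{i+1}K$, $\chi_0$ is supported in $\{|v|\le2\}$ and $\chi$ in $\{\frac12\le|v|\le2\}$. The Cauchy--Schwarz inequality in $v$ gives
\[
\|\rho(t)\|_2\le CK^{3/2}+C\sum_iR_i^{3/2-\beta}\le CK^{3/2}.
\]
Thus $\|\rho u\|_{L^2L^2}\le CK^{5/2}$. In the same way, the part of $j$ carried by $\chi_0$ is bounded by $CK^{5/2}$.

Now fix $R=R_i$, and put $\phi(v)=v\chi(v/R)$ and $j_R=\int\phi f\,dv$. We use velocity averaging \cite{DLvm} in the form due to Bouchut and Desvillettes \cite{BD}. Let $H=Ff$, and let a hat denote the Fourier coefficient of index $k\ne0$. For any $\delta>0$,
\[
\partial_t\hat f+(\delta+2\pi ik\cdot v)\hat f=\delta\hat f-\dv_v\hat H .
\]
Duhamel's formula and an integration by parts in $v$ yield
\begin{multline*}
\hat j_R(t)=e^{-\delta t}\int e^{-2\pi itk\cdot v}\phi\hat f(0)\,dv\\
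+\int_0^te^{-\delta\sigma}\int e^{-2\pi i\sigma k\cdot v}\big[\delta\phi\hat f+(\hat H\cdot\nabla_v)\phi-2\pi i\sigma(k\cdot\hat H)\phi\big](t-\sigma)\,dv\,d\sigma .
\end{multline*}
For $g$ supported in $\{|v|\le2R\}$, Plancherel's theorem in the direction of $k$ gives
\[
\int_\R\Big|\int e^{-2\pi i\sigma k\cdot v}g\,dv\Big|^2d\sigma\le\frac{CR^2}{|k|}\|g\|_{L^2_v}^2 .
\]
We apply the Cauchy--Schwarz inequality in $\sigma$, with the weights $e^{-\delta\sigma}$ and $\sigma e^{-\delta\sigma}$, and use $|\phi|\le CR$, $|\nabla\phi|\le C$. This gives
\[
\int_0^T|\hat j_R|^2dt\le\frac{CR^2}{|k|}\Big[R^2\|\hat f(0)\|^2_{L^2_v}+R^2\delta\|\hat f\|^2_{L^2_{t,v}}+\Big(\frac1\delta+\frac{R^2|k|^2}{\delta^3}\Big)\|\hat H\|^2_{L^2_{t,v}}\Big],
\]
where the norms are taken over the shell $R/2\le|v|\le2R$.

On this shell $|F|\le\|u\|_\infty+CR$. By \eqref{tails} and $K\le R$, it follows that $\|H\|_{L^2_{t,x,v}}\le CR^{1-\beta}$ there. Choose $\delta=(|k|R)^{1/2}$ and sum over $|k|>\Lambda$, where $\Lambda\ge1$. For $|k|\le\Lambda$ use instead $|\hat j_R|\le\|j_R\|_1\le CR^{1-\alpha}$. We obtain
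\[
\|j_R\|_{L^2L^2}^2\le C\big(\Lambda^{-1/2}R^{9/2-2\beta}+\Lambda^3R^{2-2\alpha}\big).
\]
By \eqref{mom} there is $\lambda>0$ with $9-4\beta<\lambda<\frac23(\alpha-1)$. For $\Lambda=R^\lambda$ both terms are negative powers of $R$. Hence $\sum_i\|j_{R_i}\|_{L^2L^2}\le C$.
\end{proof}

\subsection{Uniform estimates}

The fluid estimate below is the one of \cite{MNRR}, and we close it by interpolation as in \cite{MPP}.

\begin{prop}\label{unif}
We have $K+Y\le C$, where
\[
Y:=\sup_{t\le T}\|\nabla u\|_2^2+\int_0^T\big(\|\nabla^2u\|_2^2+\|\nabla u\|_{3p}^p\big)\,dt .
\]
\end{prop}

\begin{proof}
Let $I=\int(1+|Du|)^{p-2}|\nabla Du|^2dx$. Taking $\varphi=-\Delta u$ and using \eqref{tau2}, we get
\[
\tfrac12\tfrac{d}{dt}\|\nabla u\|_2^2+c_3I\le C\|\nabla u\|_3^3+\|G\|_2\|\Delta u\|_2 .
\]
We have $\|\nabla^2u\|_2^2\le CI$. Sobolev's inequality for $(1+|Du|)^{p/2}$ and Korn's inequality give $\|\nabla u\|_{3p}^p\le C(I+1+\|\nabla u\|_p^p)$.

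Put $q=\frac{11}{5}\le p$. By the inequalities of H\"older and Young, for any $\epsilon>0$,
\[
\|\nabla u\|_3^3\le\|\nabla u\|_2^{4/5}\|\nabla u\|_q^{22/25}\|\nabla u\|_{3q}^{33/25}\le\epsilon\|\nabla u\|_{3q}^q+C_\epsilon\|\nabla u\|_q^q\|\nabla u\|_2^2 .
\]
Also $\|\nabla u\|_{3q}^q\le1+\|\nabla u\|_{3p}^p$ and $\|\nabla u\|_q^q\le1+\|\nabla u\|_p^p$. Gronwall's lemma, \eqref{basic} and Proposition \ref{drag} therefore give
\[
Y\le C(1+\|G\|_{L^2L^2}^2)\le CK^5 .
\]
On the other hand, the Gagliardo--Nirenberg inequality reads
\[
\|u-u_c\|_\infty\le C\|\nabla u\|_q^{3/5}\|\nabla u\|_{3q}^{2/5}.
\]
With \eqref{basic} it implies $\int_0^T\|u\|_\infty^q\,dt\le C(1+Y)^{2/5}$. Thus $K\le C(1+Y)^{2/11}\le CK^{10/11}$, which bounds $K$ and then $Y$.
\end{proof}

\subsection{Convergence and global existence}

\begin{proof}[Proof of Theorem \ref{exist}]
We restore the index $n$. By the equation, $\partial_tu^n$ is bounded in $L^{p'}(0,T;W^{-3,2})$. By the Aubin--Lions--Simon lemma and a diagonal argument, a subsequence satisfies, for every $T$,
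\[
u^n\to u\quad\text{in }C([0,T];L^2)\cap L^2(0,T;W^{1,2}\cap C(\T^3)),\qquad Du^n\to Du\quad\text{a.e.}
\]
The limit inherits the bound on $Y$, and $\tau(Du^n)\rightharpoonup\tau(Du)$ in $L^{p'}$.

By the kinetic equation and \eqref{basic}, we may assume that $f^n\to f$ in $C([0,T];L^2_{\rm weak})$. For $R\ge2K$, \eqref{char} gives
\[
\int_{|v|\ge R}|v|^2f^n(t)\le C\int_{|v|\ge R/2}|v|^2f_0 .
\]
Hence $\int\phi f^n(t)\to\int\phi f(t)$ for every $t$ and every continuous $\phi$ with $|\phi|\le C(1+|v|^2)$. In particular $a^n\to a$ and $b^n\to b$ pointwise and boundedly.

These convergences allow us to pass to the limit in both equations, and in every term of the energy identity except the viscous one. Fatou's lemma handles that term, so \eqref{ee} holds. Continuity of $f$ in $L^1$ follows from Lemma \ref{DL}. Boundedness and compact support are propagated by \eqref{char}.

Finally, let $\tau=\Phi'$ with $\Phi(0)=0$, and let $u_0\in W^{1,p}$. Then $c|\xi|^p\le\Phi(\xi)\le C(1+|\xi|)^p$, and $P_nu_0$ is bounded in $W^{1,p}$. Taking $\varphi=\partial_tu^n$ gives
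\[
\tfrac12\|\partial_tu^n\|_2^2+\frac d{dt}\int\Phi(Du^n)\,dx\le\|u^n\|_\infty^2\|\nabla u^n\|_2^2+\|G^n\|_2^2 .
\]
The right-hand side is bounded in $L^1(0,T)$, which proves the last assertion.
\end{proof}

\section{Large-time behavior of the solutions}

From now on $(f,u)$ is any weak solution, $p\ge2$ and $0<\psi_0\le\psi\le\psi_1$. Unless stated otherwise, constants depend only on $p,c_1,\psi_0,\psi_1$ and $\max\{1,L\}$. Put
\[
\D=\|\nabla u\|_2^2+\|\nabla u\|_p^p+\int|u-v|^2f\,dx\,dv+\E_p .
\]
We have $2(M_2f+\|u\|_2^2)=\E+4|v_\infty|^2$, and the alignment term in \eqref{ee} is at least $2\psi_0\E_p$. By \eqref{tau1} and Korn's inequality there is therefore $c_0>0$ such that
\begin{equation}\label{me}
\E(t)+c_0\int_s^t\D\le\E(s)\qquad\text{for admissible }s\text{ and }t\ge s .
\end{equation}
The dissipation $\D$ controls $\E_p$ and $\E_f$. To control $\E_d$, a part of $f$ is enough.

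\begin{lem}\label{coer}
Let $0\le h\le f(t)$, $\int h\,dx\,dv\ge\mu>0$ and $\|\int h\,dv\|_\infty\le\Lambda$. Then
\[
\E(t)\le C\mu^{-1}(1+\Lambda^{1/3})\D(t).
\]
\end{lem}

\begin{proof}
Integrate $\E_d\le3(|u_c-u|^2+|u-v|^2+|v-v_c|^2)$ against $h$. Since $h$ has mass at most one, $\|\int h\,dv\|_{3/2}\le\Lambda^{1/3}$. Hence $\mu\E_d\le3\Lambda^{1/3}\|u-u_c\|_6^2+3\D$. We conclude by the Sobolev and Poincar\'e inequalities.
\end{proof}

\subsection{Particles that do not concentrate}

The next proposition is the main step.

\begin{prop}\label{key}
There is a constant $C_1$ with the following property. Let $0\le T<T'\le\infty$. Let $h_0$ be bounded, with $0\le h_0\le f(T)$ and
\begin{equation}\label{seed}
h_0=0\ \text{ for }|v-v_c(T)|>r,\qquad\int h_0\,dx\,dv\ge\mu>0,\qquad\int\esssup_xh_0\,dv\le N .
\end{equation}
Put $\Theta=L^2r^2+\int_T^{T'}(\D+L^2\E_d)\,dt$. Then there is a function $h$ such that, for a.e.\ $t\in(T,T')$,
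\[
0\le h(t)\le f(t),\qquad\Big\|\int h(t)\,dv\Big\|_\infty\le C_1N,\qquad\int h(t)\,dx\,dv\ge\mu-C_1N\Theta .
\]
\end{prop}

\begin{proof}
Mollify $u$ and $\psi$ in $x$ with a nonnegative kernel of width $\epsilon$. In Steps 1--3, the symbols $u,a,b,\kappa,F$ denote the mollified fields, which are smooth in $x$. The quantities $u_c,v_c,\E_p,\E_d,\D$ still refer to the given solution. No estimate will depend on $\epsilon$.

With $\tilde a=a-bv_c$ we have $F=u-v+\tilde a+b(v_c-v)$. Moreover, by \eqref{cons} and the definitions,
\begin{equation}\label{coef}
\begin{gathered}
1\le\kappa\le1+\psi_1,\qquad|\nabla b|\le L,\qquad|\tilde a|\le\psi_1\E_p^{1/2},\qquad|\nabla\tilde a|\le L\E_p^{1/2},\\
\dv u=0,\qquad\partial_tb+\dv a=0 .
\end{gathered}
\end{equation}
Let $m(t,\cdot)$ be the function associated with $u(t,\cdot)$ by Lemma \ref{max}, so that $\|m\|_2^2\le C\D$.

Fix $v_0$ with $|v_0-v_c(T)|\le r$. Let $(X,V)(t,x)$ solve $X'=V$, $V'=F(t,X,V)$, with value $(x,v_0)$ at time $T$. Define
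\[
g(t,x)=m(t,X)+L\big(\E_p^{1/2}+|V-v_c|\big),\qquad\Omega_t=\Big\{x\in\T^3:\int_T^tg(s,x)^2ds\le\tfrac1{64}\Big\}.
\]
The sets $\Omega_t$ decrease in $t$.

\medskip
\emph{Step 1. The map $X(t,\cdot)$ is injective on $\Omega_t$.}
Take distinct $x_1,x_2\in\Omega_t$ and any lifts of the two trajectories to $\R^3$. Put $\xi=X_1-X_2$ and $\zeta=V_1-V_2$. Then $\xi(T)\ne0$, $\zeta(T)=0$, $\xi'=\zeta$ and
\[
\zeta'=-\kappa(X_1)\zeta+(u+\tilde a)(X_1)-(u+\tilde a)(X_2)+\big(b(X_1)-b(X_2)\big)(v_c-V_2).
\]
By \eqref{coef} and Lemma \ref{max}, $|\zeta|'\le-|\zeta|+(g_1+g_2)|\xi|$, where $g_i=g(\cdot,x_i)$. As long as $\xi\ne0$, the ratio $y=|\zeta|/|\xi|$ therefore satisfies
\[
y'\le-y+y^2+g_1+g_2,\qquad y(T)=0 .
\]
Since $\|g_1+g_2\|_{L^2(T,t)}\le\frac14$, Lemma \ref{ric} gives $y\le\frac14$. Thus $|\xi|'\ge-\frac14|\xi|$, and $\xi$ does not vanish on $[T,t]$. The lifts were arbitrary, so $X(t,x_1)\ne X(t,x_2)$ in $\T^3$.

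\medskip
\emph{Step 2. The Jacobian $J=\det\nabla_xX$ is bounded below on $\Omega_t$.}
Let $x\in\Omega_t$. As long as $J\ne0$, the matrix $A=\nabla_xV(\nabla_xX)^{-1}$ solves
\[
A'=\Sigma-\kappa A-A^2,\qquad A(T)=0,\qquad\Sigma=\nabla u+\nabla\tilde a+(v_c-V)\otimes\nabla b ,
\]
with all fields evaluated along the trajectory. Since $|\Sigma|\le g$, Lemma \ref{ric} gives $|A|\le\frac14$ and $\int|A|^2\le\frac14$. Put $\theta=\tr A$. Then $J'=\theta J$ and $|\theta|<\frac12$, so $J$ does not vanish on $[T,t]$.

The trace of $\Sigma$ is a total derivative. Indeed, by \eqref{coef},
\[
\tr\Sigma=\dv u+\dv a-V\cdot\nabla b=-\frac{d}{ds}\kappa(s,X(s)).
\]
Consequently $e:=\theta+\kappa$ satisfies $e'=-\kappa\theta-\tr A^2$, and
\[
(eJ)'=J(\theta^2-\tr A^2).
\]
We have $\frac12\le e\le2+\psi_1$ and $(eJ)(T)\ge1$. Hence $(\log eJ)'\ge-2|A|^2$, which gives $eJ\ge\frac12$. Thus $J\ge1/C_2$ with $C_2=2(2+\psi_1)$.

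Together with Step 1 and the area formula, this shows that
\begin{equation}\label{spread}
\int_{\Omega_t}\phi(X(t,x))\,dx\le C_2\int_{\T^3}\phi\,dx\qquad\text{for all measurable }\phi\ge0 .
\end{equation}

\medskip
\emph{Step 3. The set $\Omega=\bigcap_{t<T'}\Omega_t$ is large.}
If $x\notin\Omega$, the continuous function $t\mapsto\int_T^tg^2$ reaches $\frac1{64}$ while $x$ is still in $\Omega_t$. Therefore
\begin{equation}\label{stop}
|\T^3\setminus\Omega|\le64\int_T^{T'}\!\!\int_{\Omega_t}g^2\,dx\,dt .
\end{equation}
By \eqref{spread}, the term $m(t,X)$ contributes at most $C\int_T^{T'}\D$ to the right-hand side. So does the term $L\E_p^{1/2}$. For the last term in $g$ we use
\[
(V-v_c)'=-\kappa(V-v_c)+w,\qquad w=(u(X)-u_c)+(u_c-v_c)+\tilde a(X)-v_c' .
\]
It gives $(|V-v_c|^2)'+|V-v_c|^2\le|w|^2$. For each $x$, the times $t$ with $x\in\Omega_t$ form an interval starting at $T$. We integrate over that interval, and then over $x$. Using \eqref{spread}, \eqref{coef} and $|v_c'|^2\le\D$, we find
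\[
\int_T^{T'}\!\!\int_{\Omega_t}|V-v_c|^2\le r^2+\int_T^{T'}\!\!\int_{\Omega_t}|w|^2\le r^2+C\int_T^{T'}(\D+\E_d)\,dt .
\]
Inserting these bounds in \eqref{stop} yields $|\T^3\setminus\Omega|\le C\Theta$.

\medskip
\emph{Step 4. Removal of the mollification.}
Write $\Omega^\epsilon(v_0)$ for the set in Step 3. Let $h^\epsilon$ solve the linear equation
\[
\partial_th+v\cdot\nabla_xh+\dv_v(F^\epsilon h)=0,\qquad h(T,x,v)=h_0(x,v)\mathbf 1_{\Omega^\epsilon(v)}(x).
\]
By Step 3, its mass is at least $\mu-CN\Theta$. Multiplying \eqref{spread} by $\esssup_xh_0(x,v_0)$ and integrating in $v_0$, we get $\|\int h^\epsilon(t)\,dv\|_\infty\le C_2N$ for $t<T'$. Also $h^\epsilon(t)\le\|h_0\|_\infty e^{3(1+\psi_1)(t-T)}$.

Pass to weak-$*$ limits $h^\epsilon\to h$ and $h^\epsilon(T)\to h_*$ along a subsequence. The density bound persists, and $0\le h_*\le h_0\le f(T)$. Since $h_0$ has compact support, $\int h_*\ge\mu-CN\Theta$. As $F^\epsilon\to F$ in $L^2_{\rm loc}$, the limit $h$ solves the same linear equation as $f$, with datum $h_*$. By Lemma \ref{DL}, its mass is conserved and $h\le f$.
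\end{proof}

\begin{coro}\label{decay}
There is $c_4>0$ with the following property. In the setting of Proposition \ref{key}, let $T$ be admissible and put $\gamma=c_4\mu/(1+N^{1/3})$. If
\begin{equation}\label{cond}
\int_T^{T'}\D\,dt+L^2r^2+L^2\min\Big\{\int_T^{T'}\E_d\,dt,\ \frac{\E(T)}\gamma\Big\}<\frac{\mu}{2C_1N},
\end{equation}
then $\E(t)\le\E(T)e^{-\gamma(t-T)}$ for $T\le t<T'$.
\end{coro}

\begin{proof}
For $T''\le T'$, let $\Theta(T'')$ be the quantity $\Theta$ for the interval $(T,T'')$. If $\Theta(T'')\le\mu/(2C_1N)$, then Proposition \ref{key} and Lemma \ref{coer} give $\gamma\E\le c_0\D$ a.e.\ on $(T,T'')$, for a suitable $c_4$. The decay on $[T,T'')$ then follows from \eqref{me} and Lemma \ref{gron}.

Suppose that $\Theta(T')>\mu/(2C_1N)$. By continuity, $\Theta(T'')=\mu/(2C_1N)$ for some $T''<T'$. The decay on $[T,T'')$ gives $\int_T^{T''}\E_d\le\E(T)/\gamma$. Now \eqref{cond} implies $\Theta(T'')<\mu/(2C_1N)$, a contradiction.
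\end{proof}

\subsection{Large data}

We first show that the tail of $f_0$ supplies a suitable $h_0$ at any given time.

\begin{lem}\label{supply}
For all $\bar T$ and $E_*$ there is $R=R(\bar T,E_*)$ with the following property. If $\E(0)\le E_*$, $T\le\bar T$ and \eqref{tail} holds with this $R$, then $f(T)\ge\omega(R)$ on at least half of the set $Q=\T^3\times\{|v-v_c(T)|\le1\}$.
\end{lem}

\begin{proof}
In this proof constants may depend on $\bar T$ and $E_*$. Follow the flow of Lemma \ref{DL} backwards from $z\in Q$ at time $T$. Let $S_s\subset Q$ be the set of $z$ for which $|V-v_\infty|\le R$ throughout $[s,T]$. The backward flow expands volume, so H\"older's inequality gives
\[
\int_{S_s}|u(s,X(s))-v_\infty|\,dz\le|Q|^{5/6}\big(|B_R|\,\|u(s)-v_\infty\|_6^6\big)^{1/6}\le CR^{1/2}\|u(s)-v_\infty\|_6 .
\]
By \eqref{me}, we have $\int_0^{\bar T}\|u-v_\infty\|_6\,ds\le C$ and $|v_c-v_\infty|+|a-bv_\infty|\le C$. Furthermore,
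\[
(V-v_\infty)'=-\kappa(V-v_\infty)+(u-v_\infty)+(a-bv_\infty).
\]
Hence a.e.\ $z\in Q\setminus S_0$ satisfies
\[
R\le C+C\int_0^T\mathbf 1_{S_s}(z)\,|u(s,X(s))-v_\infty|\,ds .
\]
For large $R$, Chebyshev's inequality gives $|Q\setminus S_0|\le CR^{-1/2}\le\frac12|Q|$. Since $f$ increases along the flow, $f(T)\ge\omega(R)$ a.e.\ on $S_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{large}]
We take $\ell\le1$ and put $\eta=1/(8C_1)$. Given $\bar T$, let $R(\bar T)$ be the radius from Lemma \ref{supply}. Let $T\le\bar T$ be admissible, and let $h_0$ be $\omega(R(\bar T))$ times the indicator function of the set found in that lemma. Then \eqref{seed} holds with $r=1$ and $N=2\mu=\omega(R(\bar T))|B_1|$. Denote the corresponding rate in Corollary \ref{decay} by $\gamma(\bar T)$. Provided that
\begin{equation}\label{choice}
R\ge R(\bar T),\qquad\ell^2\big(1+E_*/\gamma(\bar T)\big)<\eta,
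\end{equation}
the corollary shows that
\begin{equation}\label{window}
\int_T^{T'}\D\le\eta\quad\Longrightarrow\quad\E(t)\le\E(T)e^{-\gamma(\bar T)(t-T)}\ \text{ on }[T,T').
\end{equation}

Let $n=\lceil E_*/(c_0\eta)\rceil$ and $\bar T_0=0$. Recursively, choose $\sigma_i\ge0$ with $E_*e^{-\gamma(\bar T_i)\sigma_i}\le c_0\eta$, and put $\bar T_{i+1}=\bar T_i+\sigma_i+2$. These numbers do not depend on the solution. Fix $R$ and $\ell$ so that \eqref{choice} holds for $\bar T_0,\dots,\bar T_n$.

Starting from $T_0=0$, we construct admissible times $T_i\le\bar T_i$ such that
\begin{equation}\label{drop}
\E(T_{i+1})\le\max\{c_0\eta,\ \E(T_i)-c_0\eta\}.
\end{equation}
Given $T_i$, put $T'=T_i+\sigma_i+1$. There are two cases.
\begin{itemize}
\item If $\int_{T_i}^{T'}\D\le\eta$, take an admissible $T_{i+1}\in(T'-1,T')$. Then $\E(T_{i+1})\le c_0\eta$ by \eqref{window}.
\item Otherwise, take an admissible $T_{i+1}\in(T',T'+1)$. Then $\E(T_{i+1})\le\E(T_i)-c_0\eta$ by \eqref{me}.
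\end{itemize}

By \eqref{drop}, $\E(T_n)\le c_0\eta$. Hence $\int_{T_n}^\infty\D\le\eta$ by \eqref{me}, and \eqref{window} applies on $[T_n,\infty)$. Since $\E\le\E(0)$ at all times, the theorem follows with $\gamma=\gamma(\bar T_n)$ and $C=e^{\gamma\bar T_n}$.
\end{proof}

\subsection{General communication weights}

\begin{proof}[Proof of Theorem \ref{general}]
(a) The condition is clearly necessary. To prove that it is sufficient, let $\eta=1/(8C_1)$ and fix $r>0$ with $L^2r^2<\eta$. By Lemma \ref{DL},
\[
|\{f(T)=0\}|\le e^{-3T}|\{f_0=0\}|.
\]
Using \eqref{me} as well, we can choose an admissible $T$ so large that
\[
\int_T^\infty(\D+L^2\E_d)\,dt\le\eta,\qquad|\{f(T)=0\}|\le\tfrac14|B_r| .
\]
For some $\delta>0$ we then have $f(T)\ge\delta$ on at least half of $\T^3\times\{|v-v_c(T)|\le r\}$. Let $h_0$ be $\delta$ times the indicator function of this subset. Corollary \ref{decay}, with $N=2\mu=\delta|B_r|$ and $T'=\infty$, gives exponential decay.

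If $\psi$ is constant, then $L=0$ and the condition is void. If $p>3$, we argue as in \cite{CJW}. We have $\|u-u_c\|_\infty\le C\|\nabla u\|_p$, so the proof of Lemma \ref{coer} with $h=f$ gives $\E\le C(\D+\D^{2/p})$. Since $\E\le\E(0)$, it follows that $\D\ge c\E^{p/2}$, with $c$ depending also on $\E(0)$. Lemma \ref{gron} yields $\E(t)\le C(1+t)^{-2/(p-2)}$, which is integrable when $p<4$.

(b) Note that $N\ge1$. Take $T=0$, $T'=\infty$ and $r^2=4\E(0)$. By Chebyshev's inequality, $f_0$ has mass at most $\frac18$ in $\{|v-v_c(0)|>r\}$. Hence, for large $M$, the function
\[
h_0=\min\{f_0,M\}\,\mathbf 1_{|v-v_c(0)|\le r}
\]
satisfies \eqref{seed} with $\mu=\frac34$. The corresponding rate obeys $\gamma\ge cN^{-1/3}$. By \eqref{me}, the left-hand side of \eqref{cond} is at most $CN^{1/3}\E(0)\le C\varepsilon/N$. Thus \eqref{cond} holds when $\varepsilon$ is small.
\end{proof}

\appendix
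\section{Appendix}

The first lemma is the theory of DiPerna and Lions \cite[Sections II and III]{DL}, applied on $\T^3\times\R^3$ as in \cite{HMM}.

\begin{lem}\label{DL}
Let $u\in L^\infty(0,T;L^2)\cap L^2(0,T;W^{1,2})$ and $a,\kappa\in L^\infty(0,T;W^{1,\infty})$, and put $F=u+a-\kappa v$. The field $(v,F)$ has an almost everywhere defined, invertible flow $Z=(X,V)$, whose curves are absolutely continuous solutions of the characteristic system. The flow from time $s$ to time $t$ changes Lebesgue measure by the factor $\exp(-3\int_s^t\kappa(\sigma,X)\,d\sigma)$. Every distributional solution $h\in L^\infty(0,T;L^1\cap L^2)$ of
\[
\partial_th+v\cdot\nabla_xh+\dv_v(Fh)=0
\]
belongs to $C([0,T];L^1)$ and satisfies
\[
h(t,Z(t;s,z))=h(s,z)\exp\Big(3\int_s^t\kappa(\sigma,X)\,d\sigma\Big).
\]
In particular, mass and order are preserved.
\end{lem}

The hypotheses of \cite{DL} are met. The field belongs to $L^2(0,T;W^{1,2}_{\rm loc})$, and its divergence $-3\kappa$ is bounded. After division by $1+|v|$ it lies in $L^1+L^\infty$, because
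\[
\int_{1+|v|<|u|}\frac{|u|}{1+|v|}\,dx\,dv\le C\|u\|_3^3\in L^1(0,T).
\]

The second lemma is classical; see the appendix of \cite{CDL}. The function $m$ is a multiple of the Hardy--Littlewood maximal function of $|\nabla u|$.

\begin{lem}\label{max}
For every periodic $u\in C^1(\R^3)$ there is a periodic function $m\ge|\nabla u|$ such that $\|m\|_{L^2(\T^3)}\le C\|\nabla u\|_{L^2(\T^3)}$ and
\[
|u(x)-u(y)|\le|x-y|\,(m(x)+m(y))\qquad\text{for all }x,y\in\R^3 .
\]
\end{lem}

\begin{lem}\label{ric}
Let $y\ge0$ be locally absolutely continuous on an interval starting at $T$. Suppose that $y(T)=0$ and $y'\le-y+y^2+g$, where $\|g\|_{L^2}\le\frac14$. Then $y\le\frac14$ and $\int y^2\le\frac14$.
\end{lem}

\begin{proof}
While $y\le\frac12$ we have $(y^2)'\le-y^2+2yg\le g^2$. Hence $y\le\frac14$, and $y$ never reaches $\frac12$. The same inequality gives $(y^2)'+\frac12y^2\le2g^2$, so $\int y^2\le4\int g^2$.
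\end{proof}

\begin{lem}\label{gron}
Let $\nu\ge1$ and $E\ge0$. Suppose that $E(t)+\gamma\int_s^tE^\nu\le E(s)$ for $s=T$ and a.e.\ $s\in(T,T')$, and for all $t\in[s,T')$. Then $E$ is bounded above by the solution of $y'=-\gamma y^\nu$, $y(T)=E(T)$.
\end{lem}

\begin{proof}
We have $E(t)\le E(\sigma)$ for a.e.\ $\sigma<t$. Hence $E(t)+\gamma(t-s)E(t)^\nu\le E(s)$ whenever $s$ is one of the allowed times. Along a partition of $[T,t]$ by such times, $E$ therefore lies below the implicit Euler scheme for $y$. Let the mesh tend to zero.
\end{proof}

\end{document}
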